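\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\arr}{\overleftarrow}
\newcommand{\ul}{\underline}
\newcommand{\Po}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the inverse limit stability of AS-endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berger and Kocsard that Axiom A and strong transversality imply $C^1$-inverse limit stability, for endomorphisms which may have critical points. The orbits of the map are matched with those of its perturbation by an equation which is symmetric in the two orbits, so that a single contraction argument yields both the conjugacy and its inverse. The Robbin--Robinson theorem is a special case.
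\end{abstract}

\section*{Introduction}

A diffeomorphism of a compact manifold $M$ is \emph{$C^1$-structurally stable} when it is topologically conjugate to all the diffeomorphisms in one of its $C^1$-neighborhoods. Palis and Smale \cite{PS} conjectured that this property amounts to Axiom A together with the strong transversality condition. Robbin \cite{Ri} and Robinson \cite{Rs} proved that these conditions are sufficient, and Ma\~n\'e \cite{Ma88} that they are necessary.

For a non-invertible map $f$, hyperbolicity does not in general provide a conjugacy on $M$ \cite{MP,Pr}. It is then natural to work with the \emph{inverse limit} $\arr M_f$, the space of bi-infinite orbits, on which $f$ acts as the shift $\arr f$. Stability of the inverse limit was obtained for Anosov endomorphisms in \cite{MP,Pr,Qu}. Berger and Rovella \cite{BR} formulated Axiom A and strong transversality in the presence of critical points, treated the attractor-repeller case, and conjectured that the two conditions characterize inverse limit stability. Berger and Kocsard \cite{BK} proved that they are sufficient. We give a new proof of this result.

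\begin{theorem}[Main result, Berger--Kocsard]\label{main}
Let $f$ be a $C^1$-endomorphism of a compact manifold $M$, satisfying Axiom A and the strong transversality condition. Then $f$ is $C^1$-inverse limit stable. More precisely, there is $C>0$ such that for every $g$ sufficiently $C^1$-close to $f$, there is a homeomorphism $h\colon\arr M_f\to\arr M_g$ with
\[
h\circ\arr f=\arr g\circ h\qquad\text{and}\qquad
d\big(h(\ul x)_n,x_n\big)\le C\,d_{C^0}(f,g),\quad\forall \ul x\in\arr M_f,\ \forall n\in\Z.
\]
\end{theorem}

The definitions are given in \S\ref{defs} and some consequences in \S\ref{appl}.

The proof in \cite{BK} follows the scheme of Robbin and Robinson. A right inverse of the linearized conjugacy equation is assembled from compatible stable and unstable plane fields. These are built by two inductions along a filtration, after developing a smoothing technique on $\arr M_f$. The resulting semiconjugacy is injective by a Lipschitz estimate, and surjective by a separate result of \cite{BR}.

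We use none of these steps. We embed $M$ in $\R^N$, and we match an $f$-orbit $(x_n)$ with a $g$-orbit $(y_n)$ when
\[
y_n-x_n=p_n-B\Big(\frac{x_n+y_n}2\Big)^*p_{n+1},\qquad\forall n\in\Z,
\]
for some small sequence of vectors $(p_n)$. Here $B$ is a smooth approximation of $Df$, and $*$ denotes the transpose. Informally, the segment between the two orbits is required to be almost normal to the space of orbits. The relation is symmetric, and we show that each of the two orbits determines the other. So it is the graph of a bijection, which is continuous because the graph is compact (\S\ref{proof}). The linearized problem is solved by a telescoping sum and a compactness argument (\S\ref{linear}). The hypotheses on $f$ serve only to exclude bounded orbits of the transposed derivative (\S\ref{dual}). The only fact that we take from hyperbolic theory is that local stable and unstable sets are submanifolds, which is needed to state the transversality condition.

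Several ingredients have a history. Finding a conjugacy by a contraction in a Banach space goes back to Moser \cite{Mo}, and replacing $Df$ by a smooth approximation is Robinson's device \cite{Rs}. The dual form of strong transversality goes back to Ma\~n\'e \cite{Ma77} for diffeomorphisms; see also Palmer \cite{Pa}. Deriving uniform estimates from the absence of bounded solutions is the method of \cite{SS,Ma77}. Our linear operator is the Lagrange multiplier system of least squares shadowing, which Wang \cite{Wa} studied on hyperbolic attractors for numerical purposes. Recently, Tikhomirov \cite{Ti} constructed semiconjugacies in both directions for generalized hyperbolic diffeomorphisms of Banach spaces. For products of one-dimensional Morse--Smale maps, he made them mutually inverse by a compatible normalization. What seems new here is the use of a symmetric least squares normalization to obtain a conjugacy without expansiveness.

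\section{Notations and definitions}\label{defs}

Throughout, $M$ is a smooth compact Riemannian manifold without boundary, with distance $d$ and norm $\|\cdot\|$ on $TM$. An \emph{endomorphism} is any $C^1$ map $f\colon M\to M$. Its non-wandering set $\Omega(f)$ is compact and forward invariant.

\subsection{Inverse limits and their stability}

The inverse limit of $f$ is
\[
\arr M_f:=\{\ul x=(x_n)_n\in M^\Z:\ f(x_n)=x_{n+1},\ \forall n\in\Z\}.
\]
It is compact for the product topology, and the shift $\arr f(\ul x):=(x_{n+1})_n$ is a homeomorphism of it. For $\Lambda\subset M$ we put $\arr\Lambda_f:=\arr M_f\cap\Lambda^\Z$. The non-wandering set $\Omega(\arr f)$ is closed and shift invariant, contains the periodic orbits, and is contained in $\Omega(f)^\Z$.

We call $f$ \emph{$C^1$-inverse limit stable} if, for all $g$ in a $C^1$-neighborhood of $f$, the shifts $\arr f$ and $\arr g$ are conjugate by a homeomorphism which tends uniformly to the inclusion $\arr M_f\hookrightarrow M^\Z$ as $g$ tends to $f$.

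\subsection{Axiom A and strong transversality}

A compact forward invariant set $\Lambda$ is \emph{hyperbolic} if there are $\lambda\in(0,1)$ and a continuous subbundle $E^s\subset T_\Lambda M$ such that, for all $x\in\Lambda$:
\begin{enumerate}
\item $T_xf(E^s_x)\subset E^s_{f(x)}$ and $\|T_xf|E^s_x\|\le\lambda$;
\item the induced map $T_xM/E^s_x\to T_{f(x)}M/E^s_{f(x)}$ is invertible, and its inverse has norm at most $\lambda$ for the quotient norms.
\end{enumerate}
The local stable and unstable sets of $\ul y\in\arr\Lambda_f$ are the following subsets of $M$:
\begin{align*}
W^s_\epsilon(\ul y)&:=\{z\in M:\ d(f^n(z),y_n)<\epsilon\ \ \forall n\ge0,\ \ d(f^n(z),y_n)\to0\text{ as }n\to+\infty\},\\
W^u_\epsilon(\ul y)&:=\{z_0:\ \ul z\in\arr M_f,\ \ d(z_n,y_n)<\epsilon\ \ \forall n\le0,\ \ d(z_n,y_n)\to0\text{ as }n\to-\infty\}.
\end{align*}
By the stable manifold theorem, they are $C^1$ submanifolds when $\epsilon$ is small (see \cite[\S15]{Ru} and \cite[\S2]{BR}).

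\emph{Axiom A} means that $\Omega(f)$ is hyperbolic and that the periodic points are dense in it. The \emph{strong transversality condition} means that for $\epsilon$ small, for all $\ul y^-,\ul y^+\in\Omega(\arr f)$, $n\ge0$ and $z\in W^u_\epsilon(\ul y^-)\cap f^{-n}(W^s_\epsilon(\ul y^+))$,
\begin{equation}\tag{$T$}\label{T}
T_zf^n\big(T_zW^u_\epsilon(\ul y^-)\big)+T_{f^n(z)}W^s_\epsilon(\ul y^+)=T_{f^n(z)}M.
\end{equation}
An \emph{AS-endomorphism} is one with both properties. We have followed \cite{BR}. In \cite{BK} the local manifolds are defined slightly differently, which does not affect the proof (Remark \ref{variant}).

\section{Applications of Main Theorem \ref{main} and of its proof}\label{appl}

\subsection{Diffeomorphisms and covering maps}

If $f$ is a diffeomorphism, so is every $g$ which is $C^1$-close to it, and $\ul x\mapsto x_0$ identifies both inverse limits with $M$. Hence:

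\begin{corollary}[Robbin--Robinson]
Every AS-diffeomorphism of class $C^1$ is $C^1$-structurally stable.
\end{corollary}

For covering maps, as observed in \cite{BK}, the converse of Theorem \ref{main} follows from \cite{AMS,BR}. So among these maps the AS property characterizes $C^1$-inverse limit stability.

\subsection{Shadowing}

Propositions \ref{AS} and \ref{match} below, applied with $g=f$, give the Lipschitz shadowing property, which is well known for AS-diffeomorphisms \cite{Pi}.

\begin{corollary}
For every AS-endomorphism $f$ there is $C>0$ with the following property. If $\delta$ is small and $\ul x\in M^\Z$ satisfies $d(f(x_n),x_{n+1})\le\delta$ for all $n$, then some $\ul y\in\arr M_f$ satisfies $d(x_n,y_n)\le C\delta$ for all $n$.
\end{corollary}

\section{Proof of Main Theorem \ref{main}}\label{proof}

\subsection{A sufficient condition for the existence of a conjugacy}

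Let us embed $M$ smoothly in some $\R^N$, with Euclidean norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$. By compactness, $|\cdot|$ and $\|\cdot\|$ are equivalent on $TM$, and so are $|x-y|$ and $d(x,y)$ for nearby points of $M$.

Fix $\rho>0$ and a smooth retraction $r$ onto $M$, defined on an open set containing the closed $\rho$-neighborhood $U$ of $M$. We extend every endomorphism $g$ by $g\circ r$, and keep the name $g$. The extension takes its values in $M$, so it has no new bi-infinite orbit. The quantity
\[
\|g-f\|_{C^1}:=\max_{z\in U}\ \max\big(|g(z)-f(z)|,\ \|Dg(z)-Df(z)\|\big)
\]
tends to $0$ when $g$ tends to $f$ in the $C^1$-topology. We write $A(z):=Df(z)$ for $z\in U$; this is an $N\times N$ matrix. For $x\in M$, it coincides with $T_xf$ on $T_xM$, and its image lies in $T_{f(x)}M$.

A \emph{dual orbit} over $\ul x\in\arr M_f$ is a sequence $\ul p\in(\R^N)^\Z$ such that
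\[
p_n=A(x_n)^*p_{n+1},\qquad\forall n\in\Z.
\]
We consider the following condition on a compact set $\Lambda\subset M$:
\begin{equation}\tag{$T^*$}\label{Tstar}
\text{for every $\ul x\in\arr\Lambda_f$, the only bounded dual orbit over $\ul x$ is $0$.}
\end{equation}
The next proposition, proved in \S\ref{dual}, contains all that we need from the hypotheses of the theorem.

\begin{proposition}\label{AS}
If $f$ is an AS-endomorphism, then $\Lambda=M$ satisfies \eqref{Tstar}.
\end{proposition}

Let $\Po_\delta(\Lambda)$ be the shift invariant set of $\delta$-pseudo-orbits near $\Lambda$:
\[
\Po_\delta(\Lambda):=\{\ul x\in M^\Z:\ |x_{n+1}-f(x_n)|\le\delta\ \text{ and }\ \dist(x_n,\Lambda)\le\delta,\ \forall n\in\Z\}.
\]
The following is proved in \S\ref{contraction}.

\begin{proposition}\label{match}
Let $f$ be an endomorphism and let $\Lambda$ satisfy \eqref{Tstar}. There exist $\eta,\delta,C>0$ and a continuous map $B$ from $\R^N$ to the $N\times N$ matrices with the following property. For every $\ul x\in\Po_\delta(\Lambda)$ and every endomorphism $g$ with $\|g-f\|_{C^1}\le\delta$, there is exactly one pair $(\ul y,\ul p)$ of sequences in $\R^N$ such that
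\begin{gather}
\ul y\in\arr M_g,\tag{$C_1$}\label{C1}\\
|y_n-x_n|\le\eta\quad\text{and}\quad|p_n|\le\eta,\qquad\forall n\in\Z,\tag{$C_2$}\label{C2}\\
y_n-x_n=p_n-B\Big(\frac{x_n+y_n}2\Big)^*p_{n+1},\qquad\forall n\in\Z.\tag{$C_3$}\label{C3}
\end{gather}
Moreover, $\sup_n|y_n-x_n|\le C\sup_n|x_{n+1}-g(x_n)|$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{AS}, we can apply Proposition \ref{match} with $\Lambda=M$. Let $\|g-f\|_{C^1}\le\delta$, and put
\[
Z:=\big\{(\ul x,\ul y,\ul p)\in\arr M_f\times\arr M_g\times(\R^N)^\Z:\ \text{\eqref{C2} and \eqref{C3} hold}\big\}.
\]
This set is shift invariant. For the product topology it is closed in $\arr M_f\times\arr M_g\times\{|p|\le\eta\}^\Z$, hence compact. The projections $\pi_f\colon Z\to\arr M_f$ and $\pi_g\colon Z\to\arr M_g$ are continuous and commute with the shifts.

As $\arr M_f\subset\Po_\delta(M)$, Proposition \ref{match} says that $\pi_f$ is bijective.

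Now let $\ul y\in\arr M_g$. Then $\ul y\in\Po_\delta(M)$, since $|y_{n+1}-f(y_n)|=|g(y_n)-f(y_n)|\le\delta$. Conditions \eqref{C2} and \eqref{C3} are invariant under $(\ul x,\ul y,\ul p)\mapsto(\ul y,\ul x,-\ul p)$. Thus $(\ul x,\ul y,\ul p)$ belongs to $Z$ if and only if $(\ul x,-\ul p)$ is the pair that Proposition \ref{match} assigns to the pseudo-orbit $\ul y$ and the endomorphism $f$. So $\pi_g$ is bijective too.

By compactness, both projections are homeomorphisms, and $h:=\pi_g\circ\pi_f^{-1}$ conjugates $\arr f$ to $\arr g$. Finally, $|h(\ul x)_n-x_n|\le C\max_M|f-g|$ by the last assertion of Proposition \ref{match}.
\end{proof}

\subsection{A contracting map on a space of sequences}\label{contraction}

Let $\Gamma$ be the Banach space of bounded sequences $w=(v_n,p_n)_{n\in\Z}$ in $\R^N\times\R^N$, with the norm $\|w\|:=\sup_n\max(|v_n|,|p_n|)$. For $\ul x\in M^\Z$, we define an operator $L_{\ul x}$ on $\Gamma$ by
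\[
(L_{\ul x}w)_n:=\big(v_n-p_n+A(x_n)^*p_{n+1},\ \ v_n-A(x_{n-1})v_{n-1}\big).
\]
In \S\ref{linear} we show:

\begin{proposition}\label{inverse}
If $\Lambda$ satisfies \eqref{Tstar}, there are $\delta_0,K>0$ such that for every $\ul x\in\Po_{\delta_0}(\Lambda)$, the operator $L_{\ul x}$ is invertible and $\|L_{\ul x}^{-1}\|\le K$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{match}]
Put $\mu:=1/(6K)$. We choose, in this order:
\begin{itemize}
\item a polynomial map $B$ with $\|B-A\|\le\mu$ on $U$, and a Lipschitz constant $\ell$ for $B|U$;
\item $\eta\in(0,\rho]$ such that $\ell\eta\le\mu$, and $\|A(x+v)-A(x)\|\le\mu$ whenever $x\in M$ and $|v|\le\eta$;
\item $\delta:=\min\big(\delta_0,\mu,\eta/(4K)\big)$.
\end{itemize}
Write $y_n=x_n+v_n$ and $w=(v_n,p_n)_n$. Condition \eqref{C2} means that $\|w\|\le\eta$. On this ball of $\Gamma$, conditions \eqref{C3} and \eqref{C1} are respectively the first and second components of the equation $L_{\ul x}w=R(w)$, where
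\[
R(w)_n:=\Big(\big[A(x_n)-B(x_n+\tfrac12v_n)\big]^*p_{n+1},\ \ g(x_{n-1}+v_{n-1})-x_n-A(x_{n-1})v_{n-1}\Big).
\]

The matrix in square brackets has norm at most $\mu+\ell\eta/2$, and it is $\ell/2$-Lipschitz in $v_n$. As $|p_{n+1}|\le\eta$, the first component of $R$ has Lipschitz constant at most $\mu+\ell\eta\le2\mu$. The derivative of the second component with respect to $v_{n-1}$ is $Dg(x_{n-1}+v_{n-1})-A(x_{n-1})$, whose norm is at most $\delta+\mu\le2\mu$. Since $2\mu K\le1/2$, the map $\Phi:=L_{\ul x}^{-1}\circ R$ is $\frac12$-Lipschitz on the ball. Also,
\[
\|\Phi(0)\|\le K\sup_n|g(x_n)-x_{n+1}|\le2K\delta\le\eta/2.
\]
Hence $\Phi$ sends the ball into itself and has exactly one fixed point $w$ there. It satisfies $\|w\|\le2\|\Phi(0)\|$, which gives the last assertion with $C=2K$.
\end{proof}

\section{Construction of the inverse of \texorpdfstring{$L_{\ul x}$}{L}}\label{linear}

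We use the method of continuity along the family $L_{\ul x}+t$, for $t\ge0$. First we check that these operators are injective over true orbits.

\begin{lemma}\label{kernel}
If $\Lambda$ satisfies \eqref{Tstar}, then $L_{\ul x}+t$ is injective for all $\ul x\in\arr\Lambda_f$ and $t\ge0$.
\end{lemma}

\begin{proof}
An element $w=(v_n,p_n)_n$ of the kernel satisfies
\[
(1+t)v_n=p_n-A(x_n)^*p_{n+1}\qquad\text{and}\qquad t\,p_{n+1}=A(x_n)v_n-v_{n+1}.
\]
Take the scalar product of the first equation with $v_n$, that of the second with $p_{n+1}$, and add. The terms containing $A$ cancel:
\[
(1+t)|v_n|^2+t|p_{n+1}|^2=\langle v_n,p_n\rangle-\langle v_{n+1},p_{n+1}\rangle.
\]
The right hand side telescopes, so $\sum_n|v_n|^2\le2\|w\|^2$. In particular $v_n\to0$, and so $\langle v_n,p_n\rangle\to0$, as $n\to\pm\infty$. Summing again over $\Z$, we obtain $\sum_n|v_n|^2=0$. The first equation now says that $\ul p$ is a bounded dual orbit, which vanishes by \eqref{Tstar}.
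\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
All the operators $L_{\ul x}$ have norm at most $b:=2+\max_M\|A\|$. We claim that there are $\delta_0,K>0$ such that
\begin{equation}\label{apriori}
\|w\|\le K\|(L_{\ul x}+t)w\|,\qquad\forall\ul x\in\Po_{\delta_0}(\Lambda),\ \forall t\in[0,2b],\ \forall w\in\Gamma.
\end{equation}
Otherwise, for each $k\ge1$ there are $\ul x^k\in\Po_{1/k}(\Lambda)$, $t_k\in[0,2b]$ and $w^k\in\Gamma$ with $\|w^k\|=1$ and $\|(L_{\ul x^k}+t_k)w^k\|<1/k$. After shifting $\ul x^k$ and $w^k$ together, we may assume that $\max(|v^k_0|,|p^k_0|)\ge1/2$. Along a subsequence, $t_k$ converges to some $t\ge0$, and $\ul x^k$ and $w^k$ converge coordinatewise to some $\ul x\in\arr\Lambda_f$ and $w\in\Gamma\setminus\{0\}$. Each coordinate of $L_{\ul x}w$ is a continuous function of finitely many coordinates of $\ul x$ and $w$. So $(L_{\ul x}+t)w=0$, which contradicts Lemma \ref{kernel}.

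Let $\ul x\in\Po_{\delta_0}(\Lambda)$. The operator $L_{\ul x}+2b$ is invertible because $\|L_{\ul x}\|\le b$. If $L_{\ul x}+t$ is invertible for some $t\in[0,2b]$, its inverse has norm at most $K$ by \eqref{apriori}, and so $L_{\ul x}+t'$ is invertible whenever $|t'-t|<1/K$. We reach $t=0$ in finitely many steps.
\end{proof}

Proposition \ref{match} is now established, and we shall use it in the next section.

\section{Proof of Proposition \ref{AS}}\label{dual}

\subsection{Preliminaries on hyperbolic sets}

A dual orbit $\ul p$ over $\ul x$ has two elementary properties:
\begin{gather}
\langle p_n,u\rangle=\langle p_{n+k},Tf^k(u)\rangle,\qquad\forall u\in T_{x_n}M,\ \forall k\ge0,\label{pairing}\\
p_n\perp T_{x_n}M\quad\Longrightarrow\quad p_j=0,\quad\forall j<n.\label{vanish}
\end{gather}
The second one holds because the image of $A(x_{n-1})$ lies in $T_{x_n}M$.

\begin{lemma}\label{hyp}
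Every hyperbolic set $\Lambda$ satisfies \eqref{Tstar}.
\end{lemma}

\begin{proof}
Let $\ul p$ be a bounded dual orbit over $\ul x\in\arr\Lambda_f$. Letting $k\to\infty$ in \eqref{pairing}, we get $p_n\perp E^s_{x_n}$. Now let $u\in T_{x_n}M$. For every $k\ge0$ there is $u_k\in T_{x_{n-k}}M$ with $\|u_k\|\le\lambda^k\|u\|$ and $u-Tf^k(u_k)\in E^s_{x_n}$. Then $\langle p_n,u\rangle=\langle p_{n-k},u_k\rangle\to0$. So $p_n\perp T_{x_n}M$ for all $n$, and $\ul p=0$ by \eqref{vanish}.
\end{proof}

The next estimate is a classical part of the stable manifold theorem. We include a proof which allows for critical points.

\begin{lemma}\label{contract}
Let $\Lambda$ be hyperbolic. There are $\epsilon_0>0$ and $m\ge1$ with the following property. Let $\ul y\in\arr\Lambda_f$, and let $(z_n)$ and $(z'_n)$ be $f$-orbits in $M$, both indexed by $n\ge0$ or both by $n\le0$, such that $d(z_n,y_n)\le\epsilon_0$ and $d(z'_n,y_n)\le\epsilon_0$ for all these $n$. Then, for all $k$ of the corresponding sign,
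\[
|z_{km}-z'_{km}|\le2^{-|k|}\,|z_0-z'_0|.
\]
In particular, as $f$ is Lipschitz, $d(z_n,z'_n)\to0$ when $|n|\to\infty$.
\end{lemma}

\begin{proof}
For $u\in T_\Lambda M$, write $Tf^j(u)=s_j+e_j$, with $s_j\in E^s$ and $e_j$ orthogonal to $E^s$ for the Riemannian metric. Let $c:=\max\|Tf\|$. For $0\le j\le m$, hyperbolicity gives
\[
\|e_j\|\le\lambda^m\|Tf^{2m}(u)\|\qquad\text{and}\qquad\|s_{j+1}\|\le\lambda\|s_j\|+c\|e_j\|.
\]
Hence $\|Tf^m(u)\|\le\lambda^m\|u\|+(1+mc)\lambda^m\|Tf^{2m}(u)\|$, and we can fix $m$ such that
\[
|Tf^m(u)|\le\tfrac14\max\big(|u|,|Tf^{2m}(u)|\big),\qquad\forall u\in T_\Lambda M.
\]
If $\epsilon_0$ is small, any $z,z'\in M$ which are $\epsilon_0$-close to the same point of $\Lambda$ then satisfy
\[
|f^m(z)-f^m(z')|\le\tfrac12\max\big(|z-z'|,\ |f^{2m}(z)-f^{2m}(z')|\big).
\]
Indeed, along a sequence of counterexamples with $\epsilon_0\to0$, the vectors $(z-z')/|z-z'|$ would accumulate on a unit vector of $T_\Lambda M$ violating the previous inequality.

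For $k\ge0$, put $a_k:=|z_{\pm km}-z'_{\pm km}|$ and $S_k:=\sup_{j\ge k}a_j<\infty$. For $k\ge1$ we have $a_k\le\frac12\max(a_{k-1},a_{k+1})$, and so $S_k\le\frac12S_{k-1}$. It follows that $S_0=a_0$ and $a_k\le2^{-k}a_0$.
\end{proof}

\subsection{Asymptotic orbits}

For diffeomorphisms the following is classical; compare \cite{Ne}. We prove it by using Proposition \ref{match} as a closing lemma.

\begin{lemma}\label{phase}
Suppose that $\Omega(f)$ is hyperbolic. For every $\ul x\in\arr M_f$ there are $\ul y^+,\ul y^-\in\Omega(\arr f)$ such that $d(x_n,y^\pm_n)\to0$ as $n\to\pm\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{hyp}, Proposition \ref{match} applies to $\Lambda=\Omega(f)$ and $g=f$. So, for $\delta$ small enough, it assigns to every $\ul x'\in\Po_\delta(\Omega(f))$ an orbit $\ul y\in\arr M_f$ with $d(x'_n,y_n)\le\epsilon_0$ for all $n$. If $\ul x'$ is periodic, so is $\ul y$, by uniqueness.

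Any neighborhood of an accumulation point of the sequence $(x_n)_{n\ge0}$ is visited twice by the orbit, so such a point is non-wandering. Hence there are integers $n_0<n_1<\cdots$ such that $\dist(x_n,\Omega(f))\le\delta$ for all $n\ge n_0$, and $|x_{n_k}-x_{n_0}|\le\delta$ for all $k$. For $k\ge1$, the periodic extension of the block $(x_n)_{n_0\le n<n_k}$ belongs to $\Po_\delta(\Omega(f))$. This provides a periodic orbit $\ul y^k$ with $d(x_n,y^k_n)\le\epsilon_0$ for $n_0\le n<n_k$.

Let $\ul y^+$ be an accumulation point of the sequence $(\ul y^k)_k$. It belongs to $\Omega(\arr f)$, and $d(x_n,y^+_n)\le\epsilon_0$ for all $n\ge n_0$. This distance tends to $0$ by Lemma \ref{contract}.

The construction of $\ul y^-$ is the same, with an accumulation point of $(x_n)_{n\le0}$, integers $n_0>n_1>\cdots$ and the blocks $(x_n)_{n_k\le n<n_0}$.
\end{proof}

\subsection{Vanishing of the bounded dual orbits}

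\begin{proof}[Proof of Proposition \ref{AS}]
Take $\epsilon_0$ and $m$ from Lemma \ref{contract} for $\Lambda=\Omega(f)$, and fix a small $\epsilon\le\epsilon_0$ for which \eqref{T} holds. Let $\ul p$ be a bounded dual orbit over $\ul x\in\arr M_f$, and let $\ul y^\pm$ be given by Lemma \ref{phase}. After a shift of the indices, we may assume that $d(x_n,y^-_n)<\epsilon$ for all $n\le0$. Then, for every large $j$,
\[
x_0\in W^u:=W^u_\epsilon(\ul y^-)\qquad\text{and}\qquad x_j\in W^s:=W^s_\epsilon\big(\arr f^{\,j}(\ul y^+)\big).
\]

Let $u\in T_{x_j}W^s$. Differentiating the estimate of Lemma \ref{contract} along a curve of $W^s$, we get $|Tf^{km}(u)|\le2^{-k}|u|$ for $k\ge0$. Since $\ul p$ is bounded, \eqref{pairing} gives $\langle p_j,u\rangle=0$.

Let $u\in T_{x_0}W^u$, and let $t\mapsto z^t_0$ be a curve in $W^u$ passing through $x_0$ with velocity $u$ at $t=0$. Each $z^t_0$ lies on an orbit $\ul z^t$ which is $\epsilon$-close to $\ul y^-$ at all times $n\le0$. Fix $k\ge0$. By Lemma \ref{contract},
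\[
|z^t_{-km}-x_{-km}|\le2^{-k}|z^t_0-x_0|.
\]
So, as $t\to0$, the vectors $(z^t_{-km}-x_{-km})/t$ accumulate on some $u_k\in T_{x_{-km}}M$, which satisfies $|u_k|\le2^{-k}|u|$ and $Tf^{km}(u_k)=u$. By \eqref{pairing}, we have $\langle p_j,Tf^j(u)\rangle=\langle p_{-km},u_k\rangle$. Letting $k\to\infty$, we get $\langle p_j,Tf^j(u)\rangle=0$.

Thus $p_j$ is orthogonal to $Tf^j(T_{x_0}W^u)+T_{x_j}W^s$, which equals $T_{x_j}M$ by \eqref{T}. As $j$ is arbitrarily large, \eqref{vanish} gives $\ul p=0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{variant}
In \cite{BK}, the local stable and unstable sets are first defined in $\arr M_f$, by means of the distance $d_1(\ul x,\ul y)=\sum_n2^{-|n|}d(x_n,y_n)$, and then projected to $M$. We used only two properties of these manifolds: their points lie on half-orbits which stay $\epsilon$-close to $\ul y^\pm$, and an orbit asymptotic to $\ul y^\pm$ eventually lies in those of the shifts of $\ul y^\pm$. Both hold with that definition too. Indeed, $d(x_n,y_n)\le d_1(\arr f^{\,n}\ul x,\arr f^{\,n}\ul y)$, and if the left hand side tends to $0$ as $n\to+\infty$ (or $-\infty$), so does the right hand side.
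\end{remark}

\end{document}
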